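\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\divi}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{A short proof of Gu\`ardia's Torelli formula in genus three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Gu\`ardia's formula for the equation of a
non-hyperelliptic curve of genus three in terms of its periods. It rests only
on the Riemann--Roch theorem and on Riemann's description of the theta divisor.
\end{abstract}

\maketitle

\section{Introduction}

A smooth plane quartic can be recovered from its bitangent lines
(\cite{Caporaso}, \cite{Lehavi}). The classical equation for it is the
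{\em Riemann model}
$$
\sqrt{X_1Y_1}+\sqrt{X_2Y_2}+\sqrt{X_3Y_3}=0,
$$
formed with three suitable pairs of bitangents (\cite{Riemann}, \cite{Weber},
\cite[\S 6.1]{Dolgachev}). A line fixes its equation only up to a scalar, and
the difficulty is to find the scalars for which the model is correct. Gu\`ardia
expressed them by Jacobian Nullwerte, and so solved the Torelli problem for
these curves in closed form. In the statement of his result, $(m|n)$ stands for
the half-period $\frac12(m+Zn)$, where $m,n\in\{0,1\}^3$.

\begin{theorem}[{\cite[Theorem 1.1]{Guardia}}]\label{torelli}
Let $\C$ be a non-hyperelliptic curve of genus three over a field
$K\subset\CC$. Let $(\Omega_1|\Omega_2)$ be the $3\times6$ matrix of periods of
a $K$-basis $\omega_1,\omega_2,\omega_3$ of regular differentials along a
symplectic basis of $H_1(\C,\Z)$, and let $Z=\Omega_1^{-1}\Omega_2$. Put
$$
\begin{array}{llll}
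w_1=(101|001), & w_2=(110|011), & w_3=(111|010), & w_7=(001|111),\\[2pt]
w_1'=(001|001), & w_2'=(010|011), & w_3'=(011|010). &
\end{array}
$$
Define linear forms in the variables $T_1,T_2,T_3$ by
$$
H_w=\grad_{z=0}\theta[w](z;Z)\cdot\Omega_1^{-1}\cdot{}^t(T_1,T_2,T_3),
\qquad X_i=H_{w_i},\qquad Y_i=H_{w_i'}.
$$
Let $[uvw]$ denote the Jacobian Nullwert, that is, the determinant of the
gradients of $\theta[u],\theta[v],\theta[w]$ at $z=0$. Then
$\delta=[w_1w_2w_3][w_1'w_2'w_3']$ is non-zero and, with
$$
\lambda_1=\frac{[w_7w_2w_3][w_7w_2'w_3']}{\delta},\quad
\lambda_2=\frac{[w_1w_7w_3][w_1'w_7w_3']}{\delta},\quad
\lambda_3=\frac{[w_1w_2w_7][w_1'w_2'w_7]}{\delta},
$$
the image of $\C$ under the embedding $(\omega_1:\omega_2:\omega_3)$ has
equation
\begin{equation}\label{main}
(\lambda_1X_1Y_1+\lambda_2X_2Y_2-\lambda_3X_3Y_3)^2
-4\lambda_1\lambda_2X_1Y_1X_2Y_2=0.
\end{equation}
Up to a non-zero constant factor, this equation has its coefficients in $K$.
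\end{theorem}

The proof in \cite{Guardia} quotes Riemann's theorem that the model exists and
can be normalized so that $X_1+X_2+X_3$ and $Y_1+Y_2+Y_3$ define the same line.
This line is a bitangent. It is recognized as the one given by $w_7$ through a
list of quartic identities, a study of the intersections of Steiner complexes,
and the Weil pairing. Cramer's rule then yields the scalars. Later work on
related formulas also starts from the classical theory. Fiorentino
\cite{Fiorentino} quotes the normalized model attached to an Aronhold system.
Dalla Piazza, Fiorentino and Salvati Manni \cite{DFS} obtain an equation in
terms of Jacobian Nullwerte from the $8\times8$ bitangent matrix of \cite{PSV},
which depends on Hesse's determinantal representations and on Cayley octads.

We assume none of this. Instead of normalizing the model and then identifying
the seventh bitangent, we begin with that line and its contact divisor $D$. The
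Riemann model amounts to a relation $\sum f_iX_i=0$ on $\C$, where the $f_i$
are rational functions and $Y_i=gf_i^2X_i$ for a common function $g$. The
Riemann--Roch theorem lets us take all three $f_i$ equal to $1$ on $D$. Then
$\sum X_i$ and $\sum Y_i$ vanish on $D$, so both define the seventh line. This
one observation gives both the normalization and the identification.

We know of no earlier source for that step. The other ideas are borrowed, and
we reprove what we need of them. The dimension count which gives the relation
goes back to Riemann. The use of smoothness to show that the denominators are
non-zero, and the final use of Cramer's rule, are as in \cite{Guardia}. Lemma
\ref{gradient} is classical (cf. \cite[Ch.~IIIb, \S1]{Tata}). Square roots of
bitangents are already evaluated at contact points in Weber's proof of his
formula for quotients of Thetanullwerte (cf. \cite[\S3.1]{NR}).

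The paper has two parts. The first is algebraic: section \ref{contact} records
three elementary facts about contact divisors, and section \ref{equation}
proves the formula for a quartic in any characteristic other than two. In the
second part, section \ref{proof} deduces theorem \ref{torelli}.

\medskip

{\bf Notation and conventions:} In the first part, $\C:Q=0$ is a smooth plane
quartic over an algebraically closed field of characteristic $\ne2$. We
identify linear forms with regular differentials on $\C$. The canonical class
is $K_\C$, linear equivalence is written $\sim$, and $L(A)$ is the
Riemann--Roch space of a divisor $A$, of dimension $h^0(A)$. A function or
differential {\em vanishes on} an effective divisor $A$ if its order at each
point of $A$ is at least the multiplicity of that point in $A$.

\part{THE ALGEBRAIC FORMULA}

\section{Bitangent lines and contact divisors}\label{contact}

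A line $U=0$ is a {\em bitangent} if $\divi(U)=2A$ for some divisor $A$, its
{\em contact divisor}. This divisor is effective of degree two, and its two
points may coincide.

\begin{lemma}\label{basic}
Let $U=0$ and $V=0$ be different bitangents, with contact divisors $A$ and $B$.
\begin{itemize}
\item[a)] The divisors $A$ and $B$ have no point in common.
\item[b)] A linear form vanishing on $A$ is a constant multiple of $U$.
\item[c)] We have $h^0(A)=1$ and $h^0(A+B)=2$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof:} A bitangent is the tangent line at each of its contact
points, which gives a). Only one line contains $A$, namely the secant through
its two points or the tangent if they coincide, which gives b). Hence
$h^0(A)=h^0(K_\C-A)=1$. By a) and b) we have $h^0(K_\C-A-B)=0$, so $h^0(A+B)=2$
by Riemann--Roch. $\blacksquare$

\section{From seven bitangents to the quartic}\label{equation}

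\begin{theorem}\label{algebraic}
Let $X_i=0$, $Y_i=0$ $(i=1,2,3)$ and $W=0$ be seven different bitangents, with
contact divisors $D_i$, $E_i$ and $D$ respectively. Suppose that, for $i=2,3$,
$$
\text{\rm(A)}\quad D_i+E_i\sim D_1+E_1,
\qquad\qquad
\text{\rm(B)}\quad h^0(D_i+E_1-D)>0.
$$
Then $X_1,X_2,X_3$ and $Y_1,Y_2,Y_3$ are two bases of the space of linear
forms. If $W=\sum a_iX_i=\sum b_iY_i$, then $Q$ is a constant multiple of
\begin{equation}\label{formula}
(a_1b_1X_1Y_1+a_2b_2X_2Y_2-a_3b_3X_3Y_3)^2-4\,a_1b_1a_2b_2\,X_1Y_1X_2Y_2 .
\end{equation}
\end{theorem}

\noindent{\bf Proof:} We are free to rescale each $X_i$ and each $Y_i$, since
this does not change the forms $a_iX_i$ and $b_iY_i$.

\smallskip
{\em Step 1: three functions equal to $1$ on $D$.} The divisors $2D_i$ and
$2E_i$ are canonical. Together with (A), this gives rational functions $g$ and
$f_1=1,f_2,f_3$ with
$$
\divi(g)=2(E_1-D_1),\qquad \divi(f_i)=(E_i-D_i)-(E_1-D_1).
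$$
By lemma \ref{basic}\,a) they have no zeros or poles on $D$, and $f_2,f_3$ are
not constant. So for $i=2,3$ the functions $1,f_i$ form a basis of the
two-dimensional space $L(D_i+E_1)$. By (B), some non-zero combination $s-tf_i$
lies in $L(D_i+E_1-D)$, and therefore vanishes on $D$. Neither $1$ nor $f_i$
has a zero on $D$, so $st\ne0$. Replacing $f_i$ by $tf_i/s$, we obtain:
\begin{equation}\label{one}
f_i-1\ \text{ vanishes on }D\qquad(i=1,2,3).
\end{equation}

\smallskip
{\em Step 2: a linear relation.} The differential $gf_i^2X_i$ has divisor
$2E_i$, so we may take it as $Y_i$. The differential $u_i=f_iX_i$ has divisor
$D_i+E_i$. Thus the three functions $u_i/u_1$ lie in the two-dimensional space
$L(D_1+E_1)$, and no two of them are proportional. Hence $\sum c_iu_i=0$ for
some constants $c_i$, all non-zero. Multiplying $X_i$, $Y_i$ and $u_i$ by
$c_i$, we arrive at
\begin{equation}\label{relation}
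u_1+u_2+u_3=0,\qquad X_i=u_i/f_i,\qquad Y_i=gf_iu_i .
\end{equation}

\smallskip
{\em Step 3: the quartic.} By (\ref{relation}) we have $X_iY_i=gu_i^2$ and
$u_1^2+u_2^2-u_3^2=-2u_1u_2$. Therefore the form
$$
F=(X_1Y_1+X_2Y_2-X_3Y_3)^2-4X_1Y_1X_2Y_2
$$
vanishes on $\C$. It is not the zero polynomial, because $X_1Y_1X_2Y_2$ is not
a square. So $F=0$ is an equation of $\C$. A common zero in $\PP^2$ of
$X_1,X_2,X_3$, or of $Y_1,Y_2,Y_3$, would be a singular point of $F=0$. Hence
both triples are bases.

\smallskip
{\em Step 4: the seventh line.} By (\ref{relation}) again,
$$
\sum X_i=-\sum(f_i-1)X_i,\qquad \sum Y_i=g\sum(f_i-1)u_i .
$$
The left-hand sides are non-zero linear forms, and the right-hand sides vanish
on $D$ by (\ref{one}). Lemma \ref{basic}\,b) gives $W=a\sum X_i=b\sum Y_i$ with
$ab\ne0$. Thus $a_i=a$ and $b_i=b$ for all $i$, and (\ref{formula}) equals
$(ab)^2F$. $\blacksquare$

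\medskip

\noindent{\bf Remark} (not used below){\bf :} Condition (A) says that the three
pairs lie in one Steiner complex, and (B) that the triplets $\{X_i,Y_1,W\}$ are
syzygetic. The algebraic statement \cite[Theorem 4.1]{Guardia} assumes (A) and
the case $i=2$ of (B), with $W$ different from $X_1,Y_1,X_2,Y_2$ and
$\{X_1,X_3,W\}$ asyzygetic. These hypotheses imply ours. Indeed,
$q(v)=h^0(D_1+v)+1 \bmod 2$ is a non-degenerate quadratic form on
$\Pic^0(\C)[2]$ with Arf invariant $1$ (\cite{Mumford}), so it vanishes on no
subspace of dimension three. Put $\eta=E_1-D_1$, $v_i=D_i-D_1$ and
$\sigma=D-D_1$. By hypothesis $q(\sigma+v_3)=1$, and $q$ vanishes on the planes
spanned by $\{\eta,v_2\}$, $\{\eta,v_3\}$ and $\{\sigma,\eta+v_2\}$. Since it
cannot vanish on the span of $\eta,v_2,\sigma$, its bilinear form satisfies
$\langle\sigma,\eta\rangle=1$. So $W$ is different from $X_3,Y_3$, and
$q(\sigma+v_3+\eta)=0$, which is (B) for $i=3$.

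\part{THE ANALYTIC FORMULA}

We return to the setting of theorem \ref{torelli}, and identify $\C$ with a
smooth plane quartic by putting $T_j=\omega_j$. For $w=(m|n)$ let
$$
\theta[w](z;Z)=\sum_{p\in\Z^3+n/2}
\exp\left(\pi i\,{}^tpZp+2\pi i\,{}^tp\,(z+m/2)\right).
$$
This is the product of $\theta(z+w;Z)$ and a nowhere vanishing function, where
$\theta=\theta[0]$. When $m\cdot n$ is odd it is an odd function of $z$, and we
call $w$ {\em odd}.

We identify $\Pic^0(\C)$ with $\CC^3/(\Z^3+Z\Z^3)$ by the Abel--Jacobi map,
which sends $R-P$ to $\Omega_1^{-1}\int_P^R{}^t(\omega_1,\omega_2,\omega_3)$.
Riemann's vanishing and singularity theorems (\cite[\S11.2]{BL}) state that
there is a divisor class $\kappa$ with $2\kappa=K_\C$ such that
\begin{equation}\label{riemann}
\operatorname{mult}_z\theta=h^0(\kappa+z)\qquad\text{for all }z\in\CC^3.
\end{equation}

\section{Proof of the main theorem}\label{proof}

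\begin{lemma}\label{gradient}
If $w$ is odd, then $H_w=0$ is a bitangent whose contact divisor has class
$\kappa+w$.
\end{lemma}

\noindent{\bf Proof:} Since $\theta[w]$ vanishes at the origin, the class
$\kappa+w$ contains an effective divisor $A$, by (\ref{riemann}). As $2A$ is
canonical, $A$ is the contact divisor of a bitangent. Then $h^0(A)=1$, so
$H_w\ne0$ by (\ref{riemann}).

Let $P$ be a point of $A$, let $R$ be a nearby point with local parameter $t$
centred at $P$, and let $z(t)=O(t)$ be the Abel--Jacobi image of $R-P$. The
divisor $A-P+R$ is effective, so $\theta[w](z(t);Z)=0$. An odd function has no
constant or quadratic terms, whence
$$
\int_P^RH_w=\grad_{z=0}\theta[w](z;Z)\cdot z(t)=O(t^3).
$$
So the differential $H_w$ vanishes on $2P$. Thus $H_w=0$ is the tangent line at
$P$, which is the bitangent with contact divisor $A$. $\blacksquare$

\medskip

\noindent{\bf Proof of theorem \ref{torelli}:} The seven half-periods in the
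statement are odd and different. By lemma \ref{gradient}, the forms $X_i$,
$Y_i$ and $W=H_{w_7}$ define seven different bitangents, whose contact divisors
$D_i$, $E_i$ and $D$ have classes $\kappa+w_i$, $\kappa+w_i'$ and $\kappa+w_7$.
Modulo periods,
$$
\begin{array}{c}
w_1+w_1'=w_2+w_2'=w_3+w_3'=(100|000),\\[4pt]
w_2+w_1'-w_7=(110|101),\qquad w_3+w_1'-w_7=(111|100).
\end{array}
$$
The first line is condition (A). The two half-periods in the second line are
odd, so lemma \ref{gradient} gives (B). Hence theorem \ref{algebraic} applies.

The determinant of the coefficients of $H_u,H_v,H_w$ is $[uvw]/\det\Omega_1$.
Since the $X_i$ and the $Y_i$ are bases, we get $\delta\ne0$, and Cramer's rule
gives $a_ib_i=\lambda_i$. So (\ref{formula}) is the left-hand side of
(\ref{main}). Finally, the $\omega_j$ are defined over $K$, so the image of
$\C$ has a quartic equation $Q=0$ with $Q\in K[T_1,T_2,T_3]$. The left-hand
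side of (\ref{main}) is a non-zero constant multiple of $Q$. $\blacksquare$

\medskip

\noindent{\bf Remark:} The proof applies to any seven different odd
half-periods such that $w_i+w_i'$ is independent of $i$ and $w_i+w_1'-w_7$ is
odd for $i=2,3$. These conditions are preserved by exchanging $m$ and $n$, so
the theorem holds with either convention for the order of the two halves of a
characteristic. A constant factor in the definition of $[uvw]$, such as the
power of $\pi$ in \cite{Guardia}, cancels in the $\lambda_i$.

\end{document}
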